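\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An Elementary Proof of $C^\infty$-Regularization by Noise]{An Elementary Proof of $C^{\infty}$-Regularization by Noise of Singular ODE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amine, Ba\~nos and Proske showed that a series of fractional Brownian motions with Hurst parameters tending to zero turns an ODE with a discontinuous vector field into an equation with a unique, Malliavin differentiable strong solution that is smooth in the initial condition. We give a short proof of their theorem. It uses no change of measure, compactness criterion, sewing lemma or Young integral. The main step is a pathwise bound for the linearized equation, obtained by integrating out every second variable in its Picard series. The proof covers all vector fields in $L^2([0,T];L^1(\R^d))$, and it also gives path-by-path uniqueness and Malliavin derivatives of every order.
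\end{abstract}

\maketitle

\section{Introduction}

Let $b:[0,T]\times\R^d\to\R^d$ be a Borel vector field. The ordinary differential equation (ODE)
\begin{equation*}
\frac{d}{dt}X_t^x=b(t,X_t^x),\quad X_0^x=x,\quad 0\le t\le T,
\end{equation*}
may have many solutions, or none, when $b$ is discontinuous. Amine, Ba\~nos and Proske \cite{ABP} studied its perturbation
\begin{equation}\label{SDE}
X_t^x=x+\int_0^t b(r,X_r^x)\,dr+\BB_t,\qquad \BB_t=\sum_{n\ge1}\lambda_nB_t^{H_n,n},
\end{equation}
where the $B^{H_n,n}$ are independent $d$-dimensional fractional Brownian motions with Hurst parameters $H_n\searrow0$. They assume that
\begin{equation*}
b\in\cL_{2,p}^q:=L^q([0,T];L^p(\R^d;\R^d))\cap L^1(\R^d;L^\infty([0,T];\R^d)),\quad p,q\in(2,\infty],
\end{equation*}
and that the weights $\lambda_n$ decay fast enough. Their main result \cite[Theorems 4.16 and 5.2]{ABP} says that \eqref{SDE} has a unique strong solution, that $X_t^x$ is Malliavin differentiable in the direction of each Brownian motion underlying $\BB$, and that
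\begin{equation}\label{Sobolev}
X_t^{\cdot}\in\bigcap_{k\ge1}\bigcap_{\alpha>2}L^2(\Omega;W^{k,\alpha}(U))
\end{equation}
for all $t$ and all bounded open sets $U\subset\R^d$.

The purpose of this article is to prove that result by elementary means. We work in the space
\begin{equation*}
\cL:=L^2([0,T];L^1(\R^d)),
\end{equation*}
which contains $\cL^q_{2,p}$ because $\|b\|_{\cL}\le\sqrt T\,\|b\|_{L^1(\R^d;L^\infty([0,T]))}$. Of the weights we require only the standing assumptions of \cite[Section 3]{ABP}, recalled in \eqref{weights}. We obtain the following statement (see Theorems \ref{existence} and \ref{smooth}).

\medskip
\emph{Let $b\in\cL$. For almost every path of $\BB$, equation \eqref{SDE} has exactly one solution for each $x\in\R^d$. This solution is strong and has Malliavin derivatives of all orders. It is infinitely differentiable in $x$, and $\sup_{t,x}|\partial_x^kX_t^x|$ has finite moments of all orders for every $k\ge1$. In particular, \eqref{Sobolev} holds.}
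\medskip

Let us recall the earlier work. For Brownian noise, regularization goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ver}, and was extended to integrable drifts by Krylov and R\"ockner \cite{KR}. Davie \cite{Da} proved uniqueness for almost every individual Brownian path. Fractional noise was treated in dimension one by Nualart and Ouknine \cite{NO}. The proof in \cite{ABP} develops the method of Ba\~nos, Nilssen and Proske \cite{BNP}. It combines Girsanov's theorem, shuffle expansions, estimates based on two-sided local non-determinism, and a compactness criterion on Wiener space.

A second approach was introduced by Catellier and Gubinelli \cite{CG}. One shows that the averaged field $\int_0^tb(r,x+\BB_r)dr$ is regular in $x$ and H\"older continuous in $t$ of order greater than $1/2$, and then solves a nonlinear Young equation. The works closest to ours follow this route. Harang and Perkowski \cite{HP} obtain smooth flows for time-independent distributional drifts and a class of noises containing $\BB$. They use L\^e's stochastic sewing lemma \cite{Le20} and Kolmogorov's continuity criterion to control the local time. Galeati and Gubinelli \cite{GGu} obtain smooth flows for time-dependent drifts and generic perturbations.

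To recover the whole theorem of \cite{ABP} along these lines, one also needs moment bounds, Malliavin differentiability, and the fact that a solution in the sense of Lebesgue integrals solves the Young equation. For one fractional Brownian motion, Galeati and Gerencs\'er \cite{GGe} prove moment bounds for the gradient and for the Malliavin derivative by stochastic sewing and linear Young equations. The two notions of solution are related by Anzeletti, L\^e and Ling \cite{ALL} in the Brownian case. Path-by-path uniqueness for integrable drifts and fractional noise was recently proved by Butkovsky, L\^e and Matsuda \cite{BLM}, using stochastic sewing, Girsanov's theorem and rough paths.

These methods are designed to lose few derivatives. For the noise $\BB$ such care is unnecessary, since one can afford to lose any fixed power of the frequency. We never estimate a H\"older norm in time, and all time integrals below are Lebesgue or Stieltjes integrals. The proof has three ingredients.

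\medskip
\textbf{1.} \emph{One probabilistic estimate.} The integrals $\int_s^t\widehat b(r,\xi)e^{2\pi i\langle\xi,\BB_r\rangle}dr$ decay faster than any power of $\xi$, with Gaussian tails. Integration by parts shows that the decay persists when a path of bounded variation is added to $\BB$. A monotone class argument then justifies Fourier inversion of $b$ along all such paths at once.

\medskip
\textbf{2.} \emph{Alternating integration in the Picard series.} In an iterated integral we integrate out either the even or the odd time variables, and take the geometric mean of the two resulting bounds. Every factor then contributes the square root of a rapidly decaying quantity. This bounds the linearized equation for the frequency truncations $b_N$ of $b$, uniformly in $N$.

\medskip
\textbf{3.} \emph{Interpolation with crude bounds.} The solutions $X^N$ for $b_N$ converge faster than any power of $N$, while each of their derivatives grows at most polynomially in $N$. Hence all derivatives converge. The same argument handles spatial and Malliavin derivatives.

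\medskip
Several of these ideas have precedents. Measuring a path by oscillatory integrals, and the stability of this measurement under regular perturbations, are due to \cite{CG}; see also \cite{RT}. Our moment recursion is a simple instance of the inequalities of Rio and John--Nirenberg type in \cite{DD,Le22}. Averaging $|b|$ to control the variation of the drift appears in \cite{ALL}, and comparing solutions through the linearized equation is standard \cite{Le20,GGe}. The third ingredient is the classical mechanism behind Bernstein's inverse theorem and the Nash--Moser scheme; see \cite{BC} for a probabilistic use. The second ingredient takes the place of the Gronwall inequality for Young equations, and we are not aware of an earlier use of it in this subject. Our method does not reach the distributional drifts of \cite{HP,GGu}, nor the conditions of \cite{GGe,BLM} for a fixed Hurst parameter.

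Section \ref{framework} fixes the setting, and Section \ref{process} contains the estimates on the noise. In Section \ref{construction} we construct the solution and prove uniqueness. Section \ref{flows} establishes its smoothness. Two standard interpolation inequalities are proved in the Appendix.

\subsection{Notation}
We write $|\cdot|$ for Euclidean and Hilbert norms, also of tensors, and $\|A\|$ for the operator norm of a matrix. Transposition is denoted by $*$, the spatial Jacobian of $f$ by $f'$, and its tensor of spatial derivatives of order $j$ by $\partial^jf$. We put $\cC:=C([0,T];\R^d)$ and let $V(y)$ be the total variation of $y\in\cC$. Constants $C$ may change from line to line. They depend only on $d$, $T$, the sequences $(H_n)$ and $(\lambda_n)$, and the displayed subscripts. In Sections \ref{construction} and \ref{flows} they may also depend on a fixed cutoff function and on an upper bound for $\|b\|_\cL$.

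\section{Framework and Setting}\label{framework}

\subsection{Fourier transform and oscillatory integrals}
Let $e_\xi(z):=e^{2\pi i\langle\xi,z\rangle}$. For a Borel function $f$ on $[0,T]\times\R^d$ with values in $\R$ or $\R^d$, set
\begin{equation*}
\beta_f(r):=\int_{\R^d}|f(r,z)|\,dz,\qquad \|f\|_\cL:=\|\beta_f\|_{L^2([0,T])}.
\end{equation*}
We write $f\in\cL$ if $\|f\|_\cL<\infty$, and we do not identify functions that agree almost everywhere. For $f\in\cL$ let $\widehat f(r,\xi):=\int f(r,z)e_{-\xi}(z)dz$, with $\widehat f(r,\cdot):=0$ on the null set where $\beta_f(r)=\infty$. Thus $|\widehat f(r,\xi)|\le\beta_f(r)$. For $w\in\cC$ and $m\ge0$ define
\begin{gather*}
I_f(s,t;\xi,w):=\int_s^t\widehat f(r,\xi)e_\xi(w_r)\,dr,\qquad
\eps_f(\xi,w):=\sup_{0\le s\le t\le T}|I_f(s,t;\xi,w)|,\\
\kappa_m(f,w):=\int_{\R^d}(1+|\xi|)^m\eps_f(\xi,w)\,d\xi.
\end{gather*}
The function $\eps_f$ is continuous in $(\xi,w)$, does not change when a constant is added to $w$, and satisfies
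\begin{equation}\label{trivial}
\eps_f(\xi,w)\le\sqrt T\,\|f\|_\cL.
\end{equation}

\begin{lem}\label{shift}
If $f\in\cL$, $w,y\in\cC$ and $V(y)<\infty$, then
\begin{equation*}
\eps_f(\xi,w+y)\le 2\pi(1+V(y))(1+|\xi|)\,\eps_f(\xi,w).
\end{equation*}
\end{lem}

\begin{proof}
Integration by parts gives
\begin{equation*}
I_f(s,t;\xi,w+y)=I_f(s,t;\xi,w)\,e_\xi(y_s)+\int_s^tI_f(u,t;\xi,w)\,d\big(e_\xi(y_u)\big),
\end{equation*}
and the variation of $u\mapsto e_\xi(y_u)$ is at most $2\pi|\xi|V(y)$.
\end{proof}

\subsection{Fractional Brownian motion}
For $H\in(0,\frac12)$ and a $d$-dimensional Brownian motion $W$, the process $B^H_u=\int_0^uK_H(u,s)dW_s$ is a fractional Brownian motion, where
\begin{equation*}
K_H(u,s)=c_H\Big[\Big(\frac su\Big)^{\frac12-H}(u-s)^{H-\frac12}+\Big(\frac12-H\Big)s^{\frac12-H}\int_s^uv^{H-\frac32}(v-s)^{H-\frac12}dv\Big]
\end{equation*}
and $c_H>0$; see \cite[Section 5.1.3]{Nua}. The second summand is non-negative, and $(s/u)^{1-2H}\ge\frac12$ for $s\ge u/2$. Hence, for $0\le r<u$,
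\begin{equation}\label{LND}
\int_r^uK_H(u,s)^2ds\ge\frac{c_H^2}{2}\int_{(r+u)/2}^u(u-s)^{2H-1}ds=\frac{c_H^2}{4H}\Big(\frac{u-r}2\Big)^{2H}.
\end{equation}

\subsection{Malliavin derivatives}
Let $(\Omega,\mathfrak A,P)$ be a complete probability space carrying independent $d$-dimensional Brownian motions $W^n$, $n\ge1$, and let $(\mathcal G_t)$ be the filtration they generate. We denote by $D$ the Malliavin derivative with respect to the whole sequence. It takes values in $\mathfrak H:=\bigoplus_{n\ge1}L^2([0,T];\R^d)$, and its $n$-th component is the derivative in the direction of $W^n$. The spaces $\DD^{k,2}$ carry the norms $\|F\|_{k,2}^2=\sum_{j=0}^kE|D^jF|^2$; see \cite[Section 1.2]{Nua}. These notions are needed only for the assertion about Malliavin differentiability.

\section{The Regularizing Process}\label{process}

Let $H_n\in(0,\frac12)$ with $H_n\searrow0$, and put $B_t^{H_n,n}:=\int_0^tK_{H_n}(t,s)dW^n_s$. As in \cite{ABP}, we assume that
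\begin{equation}\label{weights}
\lambda_n\ne0\text{ for infinitely many }n,\qquad
\sum_{n\ge1}|\lambda_n|\Big(1+E\sup_{0\le s\le1}|B_s^{H_n,n}|\Big)<\infty.
\end{equation}
By self-similarity, the series $\BB=\sum_n\lambda_nB^{H_n,n}$ then converges a.s.\ uniformly on $[0,T]$. Let $\mu$ be its law on $\cC$ and $(\mathcal F_t)$ its completed natural filtration.

\begin{thm}\label{moments}
For all $f\in\cL$, $m\ge0$ and integers $n\ge1$,
\begin{equation*}
\|\kappa_m(f,\BB)\|_{L^n(\Omega)}\le C_m\sqrt n\,\|f\|_\cL.
\end{equation*}
In particular, $E\exp(a\kappa_m(f,\BB))<\infty$ for every $a>0$.
\end{thm}

\begin{proof}
We may assume $\|f\|_\cL=1$. Write $\beta=\beta_f$, so that $\int_0^T\beta\le\sqrt T$. For $r<u$, the variable $\BB_u-E[\BB_u|\mathcal G_r]$ is independent of $\mathcal G_r$ and centered Gaussian with covariance $\sigma^2(r,u)I_d$, where $\sigma^2(r,u)=\sum_j\lambda_j^2\int_r^uK_{H_j}(u,s)^2ds$. Therefore
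\begin{equation}\label{cond}
\big|E[e_\xi(\BB_u)|\mathcal G_r]\big|=e^{-2\pi^2|\xi|^2\sigma^2(r,u)}.
\end{equation}
Put
\begin{equation*}
\delta=\delta(\xi):=\sup_{r\le T}\Big(\int_r^Te^{-4\pi^2|\xi|^2\sigma^2(r,u)}du\Big)^{1/2}\le\sqrt T.
\end{equation*}
By \eqref{LND} we have $\delta(\xi)\le C_j|\xi|^{-1/(2H_j)}$ whenever $\lambda_j\ne0$. So $\delta$ decays faster than any power of $|\xi|$.

Fix $\xi$. Let $z_r$ be the real or imaginary part of one component of $\widehat f(r,\xi)e_\xi(\BB_r)$, and let $Z_t=\int_0^tz_rdr$. Applying the chain rule twice, we get
\begin{equation*}
Z_t^{2n}=2n(2n-1)\int_0^t\int_r^tZ_r^{2n-2}z_rz_u\,du\,dr.
\end{equation*}
We condition $z_u$ on $\mathcal G_r$, and use \eqref{cond} and the Cauchy--Schwarz inequality in $u$. This yields
\begin{equation*}
EZ_t^{2n}\le2n(2n-1)\,\delta\int_0^t\beta(r)\,EZ_r^{2n-2}\,dr.
\end{equation*}
By induction on $n$,
\begin{equation*}
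EZ_t^{2n}\le\frac{(2n)!}{n!}\Big(\delta\int_0^t\beta(r)dr\Big)^n\le(2n\delta\sqrt T)^n.
\end{equation*}
The chain rule also gives $\sup_t|Z_t|^{2n+1}\le(2n+1)\int_0^T\beta(r)Z_r^{2n}dr$, whence
\begin{equation*}
E\sup_t|Z_t|^{2n+1}\le(2n+1)\sqrt T\,(2n\delta\sqrt T)^n.
\end{equation*}
Since $\frac13\le\frac n{2n+1}\le\frac12$ and $\delta\le\sqrt T$, taking roots and summing over the components shows that $\|\eps_f(\xi,\BB)\|_{L^n(\Omega)}\le C\sqrt n\,\delta(\xi)^{1/3}$. Minkowski's inequality now gives the first claim. The second follows by expanding the exponential and using $n!\ge(n/e)^n$.
\end{proof}

The next result allows us to insert a solution into the Fourier representation of a function that is merely Borel measurable. The exceptional set does not depend on the perturbation $y$, so no adaptedness will be required of solutions.

\begin{prop}\label{inversion}
Let $f\in\cL$. There is a Borel set of full $\mu$-measure such that for all $w$ in this set, all $y\in\cC$ with $V(y)<\infty$, and all $t\in[0,T]$,
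\begin{equation}\label{inv}
\int_0^tf(r,w_r+y_r)\,dr=\int_{\R^d}I_f(0,t;\xi,w+y)\,d\xi,
\end{equation}
both integrals being absolutely convergent.
\end{prop}

\begin{proof}
It suffices to treat real $f$. Those $f\in\cL$ for which the assertion holds form a vector space $\mathcal V$. Suppose that $f_j\in\mathcal V$ and that $0\le f_j\uparrow f\in\cL$ pointwise. Then $\|f-f_j\|_\cL\to0$ by dominated convergence. By Theorem \ref{moments} there is a subsequence along which, for $\mu$-a.e.\ $w$, we have $\kappa_1(f-f_j,w)\to0$ and $\kappa_1(f,w)<\infty$. For such $w$ and every $y$, Lemma \ref{shift} shows that the right side of \eqref{inv} converges absolutely for $f$ and is the limit of the right sides for $f_j$. The left sides converge by monotone convergence. Hence $f\in\mathcal V$.

Now consider the bounded Borel functions $\varphi$ for which $\varphi(r,z)e^{-|z|^2}$ belongs to $\mathcal V$. They form a vector space which, as just shown, is closed under bounded increasing limits of non-negative functions. By Fourier inversion and Fubini's theorem, this space contains the constants and the algebra $C_c^\infty([0,T]\times\R^d)$. By the functional monotone class theorem \cite[Chapter 0, Theorem 2.2]{RY}, it contains all bounded Borel functions. Finally, every non-negative $f\in\cL$ is the increasing limit of the functions $\min(f,je^{-|z|^2})\in\mathcal V$.
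\end{proof}

We close this section with the classical facts about smooth drifts. Suppose that $f(r,\cdot):\R^d\to\R^d$ is smooth and that $\int_0^T\|\partial^jf(r,\cdot)\|_\infty dr<\infty$ for all $j\ge0$. Then
\begin{equation*}
X_t=x+w_t+\int_0^tf(r,X_r)\,dr
\end{equation*}
has a unique solution, and $X_t$ is a continuous function of $(x,w|_{[0,t]})$ which is smooth in $x$. For $w=\BB$, the variable $X_t$ lies in every $\DD^{k,2}$. If $\nabla$ stands for either $\partial_x$ or $D$, the derivatives are bounded in $t$ and satisfy
\begin{equation}\label{Faa}
\nabla^kX_t=\nabla^k(x+w_t)+\int_0^t\sum_{\pi}\partial^{|\pi|}f(r,X_r)\big[\nabla^{|S|}X_r\big]_{S\in\pi}\,dr.
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,k\}$, as in Fa\`a di Bruno's formula. The first term on the right vanishes for $k\ge2$. For $k=1$ it is bounded by a constant, since $|D\BB_t|^2=d\sum_n\lambda_n^2t^{2H_n}$.

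For $\nabla=D$ these facts are checked on the Picard iterates. The chain rule places the iterates in $\DD^{k,2}$. Gronwall's argument and induction on $k$ bound their derivatives by deterministic constants, uniformly in $t$ and in the number of iterations. An $L^2$-limit of a sequence bounded in $\DD^{k,2}$ belongs to $\DD^{k,2}$ \cite[Lemma 1.5.3]{Nua}, and the bounds pass to the weak limit. One may then differentiate the equation under the integral. We always use versions for which \eqref{Faa} holds a.s.\ for all $t$.

\section{Construction of the Solution}\label{construction}

Fix a vector field $b\in\cL$ and write $\beta=\beta_b$. Choose an even function $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball, and let $\rho$ be the real Schwartz function with $\widehat\rho=\chi$. For integers $N\ge1$ put $\chi_N:=\chi(\cdot/N)$ and
\begin{equation*}
b_N(r,z):=\int_{\R^d}\chi_N(\xi)\widehat b(r,\xi)e_\xi(z)\,d\xi.
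\end{equation*}
For a.e.\ $r$, the function $b_N(r,\cdot)$ is the convolution of $b(r,\cdot)$ with $N^d\rho(N\cdot)$. Moreover,
\begin{equation}\label{Bernstein}
\|\partial^jb_N(r,\cdot)\|_\infty\le C_jN^{d+j}\beta(r),\qquad j\ge0.
\end{equation}
We also set $b_\infty:=b$ and $\chi_\infty:=1$. Given $x\in\R^d$, $w\in\cC$ and $1\le N\le\infty$, an \emph{$N$-solution} is a path $X\in\cC$ such that $\int_0^T|b_N(r,X_r)|dr<\infty$ and
\begin{equation}\label{EN}
X_t=x+w_t+\int_0^tb_N(r,X_r)\,dr,\qquad 0\le t\le T.
\end{equation}
For finite $N$ there is exactly one, denoted by $X^{N,x}$. A \emph{strong solution} of \eqref{SDE} is an $(\mathcal F_t)$-adapted process that is a.s.\ an $\infty$-solution for $w=\BB$.

We proceed in three steps:
\begin{enumerate}
\item We bound the variation of $X-w$ for all $N$-solutions $X$, uniformly in $N$ and $x$.
\item We estimate the linearized equation along paths that obey this bound.
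\item We compare solutions for different values of $N$. This gives existence and uniqueness together.
\end{enumerate}

Let $\Theta\subset\cC$ be a Borel set with $\mu(\Theta)=1$ on which Proposition \ref{inversion} holds for both $b$ and $|b|$, and on which $\kappa_m(b,\cdot)$ and $\kappa_m(|b|,\cdot)$ are finite for all $m$. For $w\in\Theta$, $V(X-w)<\infty$ and $1\le N\le\infty$ we have
\begin{equation}\label{repr}
\int_0^tb_N(r,X_r)\,dr=\int_{\R^d}\chi_N(\xi)\,I_b(0,t;\xi,X)\,d\xi.
\end{equation}
This is Fubini's theorem for $N<\infty$ and Proposition \ref{inversion} for $N=\infty$. Define
\begin{equation*}
Q=Q(w):=1+\int_{\R^d}(1+|\xi|)^{3/2}\big(\eps_b(\xi,w)+\eps_{|b|}(\xi,w)\big)^{1/2}d\xi.
\end{equation*}
H\"older's inequality with the integrable weight $(1+|\xi|)^{-d-1}$, followed by \eqref{trivial}, gives
\begin{equation*}
(Q-1)^4\le C\int_{\R^d}(1+|\xi|)^{3d+9}(\eps_b+\eps_{|b|})^2d\xi\le C\big(\kappa_{3d+9}(b,w)+\kappa_{3d+9}(|b|,w)\big).
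\end{equation*}
Thus $Q$ is finite on $\Theta$, and by Theorem \ref{moments}
\begin{equation}\label{expQ}
E\exp\big(aQ(\BB)^4\big)\le C_a\qquad\text{for all }a>0.
\end{equation}
The remaining estimates of this section are deterministic. We fix $w\in\Theta$ and begin with step (1).

\begin{lem}\label{variation}
There is a constant $C_0$ such that, for all $1\le N\le\infty$ and $x\in\R^d$, every $N$-solution $X$ satisfies
\begin{equation}\label{adm}
1+V(X-w)\le C_0Q^2.
\end{equation}
\end{lem}

\begin{proof}
The number $v:=V(X-w)=\int_0^T|b_N(r,X_r)|dr$ is finite by the definition of a solution. We estimate $\eps_{|b|}(\xi,X)$ by the geometric mean of the bounds in \eqref{trivial} and Lemma \ref{shift}. Proposition \ref{inversion}, applied to $|b|$ and $y=X-w-z$, then gives for every $z\in\R^d$
\begin{equation*}
\int_0^T|b(r,X_r-z)|\,dr\le\int_{\R^d}\eps_{|b|}(\xi,X)\,d\xi\le CQ\sqrt{1+v}.
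\end{equation*}
If $N=\infty$, take $z=0$. If $N<\infty$, integrate against $N^d|\rho(Nz)|dz$. In both cases $v\le CQ\sqrt{1+v}$, and so $\sqrt{1+v}\le1+CQ$.
\end{proof}

We call a path $X\in\cC$ \emph{admissible} if it satisfies \eqref{adm}. The set of admissible paths is convex and closed under uniform convergence. By Lemma \ref{shift}, each of them satisfies
\begin{equation}\label{admeps}
\eps_b(\xi,X)\le CQ^2(1+|\xi|)\,\eps_b(\xi,w).
\end{equation}

Step (2) rests on the following lemma, which is the core of the proof.

\begin{lem}\label{alternate}
Let $a:[0,T]\times\R^d\to\mathbb C^{d\times d}$ and $\phi,\psi:\R^d\to[0,\infty)$ be measurable, with $\phi$ integrable. Suppose that
\begin{equation*}
\|a(r,\xi)\|\le\beta(r)\phi(\xi),\qquad\Big\|\int_s^ta(r,\xi)\,dr\Big\|\le\psi(\xi)
\end{equation*}
for all $r$, $\xi$ and $s\le t$. Put $A(r):=\int a(r,\xi)d\xi$ and $L:=\int_0^T\beta(r)dr$. Then the solution of $R(t,s)=I_d+\int_s^tA(r)R(r,s)dr$ satisfies
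\begin{equation*}
\|R(t,s)\|\le\sqrt2\,e^{\eta^2},\qquad\text{where }\eta:=\int_{\R^d}\sqrt{2L\,\phi(\xi)\psi(\xi)}\,d\xi.
\end{equation*}
\end{lem}

\begin{proof}
By Picard iteration and Fubini's theorem, $R(t,s)=I_d+\sum_{n\ge1}\int_{(\R^d)^n}J_n\,d\xi_1\cdots d\xi_n$, where
\begin{equation*}
J_n:=\int_{s<r_1<\dots<r_n<t}a(r_n,\xi_n)\cdots a(r_1,\xi_1)\,dr_1\cdots dr_n.
\end{equation*}
Put $r_0=s$ and $r_{n+1}=t$, and freeze the variables $r_j$ with odd $j$. The variables with even $j$ then range independently over the intervals $(r_{j-1},r_{j+1})$. The matrix product is multilinear, so each of them can be integrated within its own factor, which produces a matrix of norm at most $\psi(\xi_j)$. The $\lceil n/2\rceil$ odd variables remain ordered. Hence
\begin{equation*}
\|J_n\|\le\frac{L^{\lceil n/2\rceil}}{\lceil n/2\rceil!}\prod_{j\text{ odd}}\phi(\xi_j)\prod_{j\text{ even}}\psi(\xi_j).
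\end{equation*}
Exchanging the roles of odd and even indices, we also have
\begin{equation*}
\|J_n\|\le\frac{L^{\lfloor n/2\rfloor}}{\lfloor n/2\rfloor!}\prod_{j\text{ even}}\phi(\xi_j)\prod_{j\text{ odd}}\psi(\xi_j).
\end{equation*}
We multiply the two bounds and use $\lceil n/2\rceil!\,\lfloor n/2\rfloor!\ge2^{-n}n!$ to get
\begin{equation*}
\|J_n\|^2\le\frac1{n!}\prod_{j=1}^n2L\,\phi(\xi_j)\psi(\xi_j).
\end{equation*}
Taking square roots and integrating in $\xi_1,\dots,\xi_n$, we conclude that
\begin{equation*}
\|R(t,s)\|\le\sum_{n\ge0}\frac{\eta^n}{\sqrt{n!}}\le\Big(\sum_{n\ge0}2^{-n}\Big)^{1/2}\Big(\sum_{n\ge0}\frac{(2\eta^2)^n}{n!}\Big)^{1/2}=\sqrt2\,e^{\eta^2}.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{linear}
There is a constant $C_1>0$ such that $\Gamma:=\exp(C_1Q^4)$ has the following property. Let $N<\infty$, let $X$ and $\widetilde X$ be admissible, and put
\begin{equation*}
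A(r):=\int_0^1b_N'(r,X_r^\tau)\,d\tau,\qquad X^\tau:=(1-\tau)X+\tau\widetilde X.
\end{equation*}
Let $\mathfrak E$ be a separable Hilbert space. If $u,g:[0,T]\to\R^d\otimes\mathfrak E$ are bounded and measurable and $u_t=g_t+\int_0^tA(r)u_rdr$ for all $t$, then
\begin{equation*}
\sup_t|u_t|\le\Gamma N^{d+1}\sup_t|g_t|.
\end{equation*}
\end{prop}

\begin{proof}
We have $A(r)=\int a(r,\xi)d\xi$ with
\begin{equation*}
a(r,\xi):=2\pi i\,\chi_N(\xi)\int_0^1e_\xi(X_r^\tau)\,\widehat b(r,\xi)\,\xi^*\,d\tau.
\end{equation*}
Each $X^\tau$ is admissible. By \eqref{admeps}, Lemma \ref{alternate} therefore applies with
\begin{equation*}
\phi(\xi)=2\pi|\xi|\chi_N(\xi),\qquad\psi(\xi)=CQ^2(1+|\xi|)^2\eps_b(\xi,w).
\end{equation*}
The definition of $Q$ gives $\eta\le CQ^2$, so that $\|R(t,s)\|\le\sqrt2\exp(CQ^4)$. By variation of constants,
\begin{equation*}
u_t=g_t+\int_0^tR(t,r)A(r)g_r\,dr.
\end{equation*}
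Finally, $\int_0^T\|A(r)\|dr\le CN^{d+1}$ by \eqref{Bernstein}, and constant factors can be absorbed into $\Gamma$ because $Q\ge1$.
\end{proof}

We come to step (3), where the loss of $N^{d+1}$ is offset by the decay of $\eps_b$.

\begin{prop}\label{compare}
Let $N<\infty$ and $N\le N'\le\infty$, and let $\widetilde X$ be any $N'$-solution starting from $x$. Then for all $m\ge0$,
\begin{equation*}
\sup_t|\widetilde X_t-X_t^{N,x}|\le\Lambda_mN^{-m},\qquad\Lambda_m:=C\,\Gamma Q^2\kappa_{m+d+2}(b,w).
\end{equation*}
For $w=\BB$, the variables $\Gamma$ and $\Lambda_m$ have finite moments of all orders.
\end{prop}

\begin{proof}
Both paths are admissible by Lemma \ref{variation}. Their difference $u=\widetilde X-X^{N,x}$ satisfies the linear equation of Proposition \ref{linear} with $X=X^{N,x}$ and
\begin{equation*}
g_t=\int_0^t(b_{N'}-b_N)(r,\widetilde X_r)\,dr.
\end{equation*}
The function $\chi_{N'}-\chi_N$ is bounded by $1$ in absolute value and vanishes for $|\xi|\le N$. So \eqref{repr} and \eqref{admeps} yield
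\begin{equation*}
|g_t|\le\int_{|\xi|>N}\eps_b(\xi,\widetilde X)\,d\xi\le CQ^2N^{-m-d-1}\kappa_{m+d+2}(b,w).
\end{equation*}
Proposition \ref{linear} now gives the estimate. The moment bounds follow from \eqref{expQ}, Theorem \ref{moments} and H\"older's inequality.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{existence}
Assume \eqref{weights} and let $b\in\cL$. For every $w\in\Theta$ and $x\in\R^d$ there is exactly one $\infty$-solution $X^x(w)$, and $X^{N,x}(w)\to X^x(w)$ uniformly in $(t,x)$. The process $X^x(\BB)$ is a strong solution of \eqref{SDE}. Path-by-path uniqueness, pathwise uniqueness and uniqueness in law all hold.
\end{thm}

\begin{proof}
By Proposition \ref{compare}, the paths $X^{N,x}$ converge to some $X^x$, uniformly in $(t,x)$, and $X^x$ is admissible. By \eqref{EN} and \eqref{repr},
\begin{equation*}
X_t^{N,x}=x+w_t+\int_{\R^d}\chi_N(\xi)\,I_b(0,t;\xi,X^{N,x})\,d\xi.
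\end{equation*}
For each $\xi$ the integrand tends to $I_b(0,t;\xi,X^x)$, and \eqref{admeps} provides an integrable majorant. Passing to the limit and applying Proposition \ref{inversion}, we find that $X^x$ is an $\infty$-solution. Proposition \ref{compare} with $N'=\infty$ shows that every $\infty$-solution is the limit of the $X^{N,x}$. This proves uniqueness.

Put $X^x(w):=x+w$ for $w\notin\Theta$. The variable $X_t^x(\BB)$ is the a.s.\ limit of the $\mathcal F_t$-measurable variables $X^{N,x}_t(\BB)$, so the solution is strong. Finally, let $\widetilde X$ solve \eqref{SDE} on any probability space, with a noise $\widetilde\BB$ of law $\mu$. Since $\widetilde\BB\in\Theta$ a.s., we have $\widetilde X=X^x(\widetilde\BB)$ a.s. This gives pathwise uniqueness and uniqueness in law.
\end{proof}

\section{Infinitely Differentiable Flows and Malliavin Smoothness}\label{flows}

From now on $w=\BB$, and $\nabla$ denotes either $\partial_x$ or $D$. We only need a crude estimate on the derivatives of the approximations.

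\begin{lem}\label{crude}
There are integers $c_1\le c_2\le\cdots$, depending only on $d$, such that for all $k\ge1$, $N<\infty$ and $x\in\R^d$,
\begin{equation*}
\sup_t|\nabla^kX_t^{N,x}|\le C_k(\Gamma N)^{c_k}.
\end{equation*}
For $\nabla=\partial_x$ this holds whenever $\BB\in\Theta$. For $\nabla=D$ it holds a.s.
\end{lem}

\begin{proof}
Call the left side $a_k$. In \eqref{Faa} with $f=b_N$, the partition with one block contributes $b_N'(r,X_r^{N,x})\nabla^kX_r^{N,x}$. We apply Proposition \ref{linear} with $X=\widetilde X=X^{N,x}$, collecting all the other terms in $g$. The space $\mathfrak E$ is $(\R^d)^{\otimes k}$ or $\mathfrak H^{\otimes k}$. This gives $a_1\le C\Gamma N^{d+1}$ and, by \eqref{Bernstein},
\begin{equation*}
a_k\le C_k\,\Gamma N^{d+1}N^{d+k}\sum_{\pi:\,|\pi|\ge2}\ \prod_{S\in\pi}a_{|S|},\qquad k\ge2.
\end{equation*}
Every block $S$ here has fewer than $k$ elements, so the claim follows by induction.
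\end{proof}

Together with Theorem \ref{existence}, the next theorem contains the main result of \cite{ABP}.

\begin{thm}\label{smooth}
Assume \eqref{weights}, let $b\in\cL$, and let $X^x$ be the solution of \eqref{SDE}.
\begin{itemize}
\item[(i)] Almost surely, $x\mapsto X_t^x$ is infinitely differentiable for all $t$. For all $k,n\ge1$,
\begin{equation*}
E\Big[\sup_{t\in[0,T]}\sup_{x\in\R^d}|\partial_x^kX_t^x|^n\Big]\le C_{k,n}.
\end{equation*}
In particular, \eqref{Sobolev} holds for all $t$ and all bounded open sets $U\subset\R^d$.
\item[(ii)] For all $t$, $x$ and $k\ge1$ we have $X_t^x\in\DD^{k,2}$. In particular, $X_t^x$ is Malliavin differentiable in the direction of each $W^n$.
\end{itemize}
\end{thm}

\begin{proof}
Put $Y_t^{N,x}:=X_t^{N+1,x}-X_t^{N,x}$, so that
\begin{equation}\label{series}
X_t^x=X_t^{1,x}+\sum_{N\ge1}Y_t^{N,x}.
\end{equation}
Fix $k\ge1$ and let $m:=c_{2k}+4$. By Proposition \ref{compare} and Lemma \ref{crude},
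\begin{equation}\label{two}
|Y_t^{N,x}|\le\Lambda_mN^{-m},\qquad|\nabla^jY_t^{N,x}|\le C_k(\Gamma N)^{m-4}\quad(1\le j\le2k).
\end{equation}

(i) We take $\nabla=\partial_x$ in \eqref{two} and apply Lemma \ref{interpolation}(a) for each $t$. This gives
\begin{equation*}
\sup_{t,x}|\partial_x^kY_t^{N,x}|\le C_k\big(\Lambda_m\Gamma^{m-4}\big)^{1/2}N^{-2}.
\end{equation*}
Since $k$ is arbitrary, all the termwise derivatives of \eqref{series} converge uniformly when $\BB\in\Theta$. So $X_t^x$ is smooth in $x$, and
\begin{equation*}
\sup_{t,x}|\partial_x^kX_t^x|\le C_k\Gamma^{c_k}+C_k\big(\Lambda_m\Gamma^{m-4}\big)^{1/2}.
\end{equation*}
The right side has moments of all orders. Together with $|X_t^x|\le|x|+|\BB_t|+C_0Q^2$, which follows from \eqref{adm}, this proves \eqref{Sobolev}.

(ii) We take $\nabla=D$ in \eqref{two} and compute second moments. We obtain $\|Y_t^{N,x}\|_{L^2(\Omega)}\le C_kN^{-m}$ and $\|Y_t^{N,x}\|_{2k,2}\le C_kN^{m-4}$. Lemma \ref{interpolation}(b) gives $\|Y_t^{N,x}\|_{k,2}\le C_kN^{-2}$. Hence the series \eqref{series} converges in the Banach space $\DD^{k,2}$.
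\end{proof}

\begin{rem}
The solution $X^{s,x}$ started from $x$ at time $s$ is the restriction to $[s,T]$ of the solution with drift $1_{[s,T]}b$ and initial point $x-\BB_s$. Our constants depend on the drift only through an upper bound for its norm, and (i) is uniform in the initial point. So (i) holds for $X^{s,x}$ with constants independent of $s$. This also recovers the uniform bound on derivatives in \cite[Theorem 5.1]{ABP}.
\end{rem}

\appendix
\section{Interpolation Estimates}

Both inequalities below are classical; the first is the Landau--Kolmogorov inequality.

\begin{lem}\label{interpolation}
Let $k\ge1$.
\begin{itemize}
\item[(a)] If $h\in C^{2k}(\R^d;\R^d)$ and both $h$ and $\partial^{2k}h$ are bounded, then $\|\partial^kh\|_\infty^2\le C_k\|h\|_\infty\|\partial^{2k}h\|_\infty$.
\item[(b)] If $F\in\DD^{2k,2}$, then $\|F\|_{k,2}^2\le C_k\|F\|_{L^2(\Omega)}\|F\|_{2k,2}$.
\end{itemize}
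\end{lem}

\begin{proof}
(a) On the ball of radius $\ell$ around $x$, the Taylor polynomial of $h$ at $x$ of degree $2k-1$ is bounded by $\|h\|_\infty+C_k\ell^{2k}\|\partial^{2k}h\|_\infty$. All norms on the space of such polynomials are equivalent. After rescaling to the unit ball, we therefore get
\begin{equation*}
\ell^k|\partial^kh(x)|\le C_k\big(\|h\|_\infty+\ell^{2k}\|\partial^{2k}h\|_\infty\big).
\end{equation*}
It remains to optimize over $\ell>0$.

(b) Let $F=\sum_nF_n$ be the Wiener chaos expansion. Then
\begin{equation*}
E|D^jF|^2=\sum_{n\ge j}n(n-1)\cdots(n-j+1)\,E|F_n|^2;
\end{equation*}
see \cite[Section 1.2]{Nua}. So $\|F\|_{k,2}^2$ is comparable to $\sum_n(1+n)^kE|F_n|^2$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} O. Amine, D. Ba\~nos, F. Proske, \emph{$C^\infty$-regularization by noise of singular ODE's}, arXiv:1710.05760.

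\bibitem{ALL} L. Anzeletti, K. L\^e, C. Ling, \emph{Path-by-path uniqueness for stochastic differential equations under Krylov--R\"ockner condition}, arXiv:2304.06802.

\bibitem{BC} V. Bally, L. Caramellino, \emph{Convergence and regularity of probability laws by using an interpolation method}, Ann. Probab. 45 (2017), 1110--1159.

\bibitem{BNP} D. Ba\~nos, T. Nilssen, F. Proske, \emph{Strong existence and higher order Fr\'echet differentiability of stochastic flows of fractional Brownian motion driven SDEs with singular drift}, J. Dynam. Differential Equations 32 (2020), 1819--1866.

\bibitem{BLM} O. Butkovsky, K. L\^e, T. Matsuda, \emph{Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts}, arXiv:2611.16344.

\bibitem{CG} R. Catellier, M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016), 2323--2366.

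\bibitem{Da} A. M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{DD} J. Dedecker, P. Doukhan, \emph{A new covariance inequality and applications}, Stochastic Process. Appl. 106 (2003), 63--80.

\bibitem{GGe} L. Galeati, M. Gerencs\'er, \emph{Solution theory of fractional SDEs in complete subcritical regimes}, arXiv:2207.03475.

\bibitem{GGu} L. Galeati, M. Gubinelli, \emph{Noiseless regularisation by noise}, arXiv:2003.14264.

\bibitem{HP} F. A. Harang, N. Perkowski, \emph{$C^\infty$-regularization of ODEs perturbed by noise}, arXiv:2003.05816.

\bibitem{KR} N. V. Krylov, M. R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields 131 (2005), 154--196.

\bibitem{Le20} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020), paper no. 38.

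\bibitem{Le22} K. L\^e, \emph{Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation}, arXiv:2210.15736.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{NO} D. Nualart, Y. Ouknine, \emph{Regularization of differential equations by fractional noise}, Stochastic Process. Appl. 102 (2002), 103--116.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RT} M. Romito, L. Tolomeo, \emph{Yet another notion of irregularity through small ball estimates}, arXiv:2207.02716.

\bibitem{Ver} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Math. USSR Sb. 39 (1981), 387--403.

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974), 129--149.

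\end{thebibliography}

\end{document}
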